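\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\DeclareMathOperator{\ex}{ex}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}[section]

\begin{document}
\title{A short proof of the Tur\'an theorem\\ for the edge blow-up of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge blow-up $T^{p+1}$ of a tree $T$ arises by enlarging each edge to a clique of order $p+1$, using separate new vertices for different edges. Wang, Hou, Liu and Ma determined its Tur\'an number for $p\ge3$ and large $n$ when the smaller color class of $T$ contains no leaf. We give a short proof of their theorem, including the description of the extremal graphs. It relies only on the Erd\H{o}s--Stone theorem, Ramsey's theorem and the Tutte--Berge formula, and needs no stability theorem, symmetry theorem or decomposition family. We also correct a rounding error in the original statement, at the boundary between two of the constructions.
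\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $e(G)$, $\Delta(G)$ and $\nu(G)$ for the number of edges, the maximum degree and the matching number of $G$. The neighborhood and degree of a vertex $x$ are $N_G(x)$ and $\deg_G(x)$, and $G[X]$ is the subgraph induced by $X$. The symbols $\vee$ and $\cup$ denote join and disjoint union, and $mG$ consists of $m$ disjoint copies of $G$.

The {\it Tur\'an number} $\ex(n,F)$ is the maximum size of an $n$-vertex graph with no subgraph isomorphic to $F$, and the $F$-free graphs of this size are called {\it extremal}. The Tur\'an graph $T_{n,p}$ is the balanced complete $p$-partite graph of order $n$. For a tree $T$, the {\it edge blow-up} $T^{p+1}$ is formed by adding $p-1$ new vertices for each edge $e$ and joining them to each other and to both ends of $e$. The resulting clique is denoted by $Q_e$.

We use the notation of~\cite{WHLM} for the constructions. For $0\le d<m$, let $R(m,d)$ stand for any graph with $m$ vertices, maximum degree at most $d$ and $\lfloor md/2\rfloor$ edges. Each construction starts from $K\vee T_{n-a+1,p}$, where $K$ has $a-1$ vertices, and inserts a graph $J$ into one class of the Tur\'an graph:
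\begin{center}
\begin{tabular}{lll}
 & $K$ & $J$\\ \hline
$H_1(n,p,a,k)$ & $K_{a-1}$ & $R(2k-1,k-1)$\\
$H_2(n,p,a,k)$, $k$ even & $K_{a-1}$ & $R(k+1,k-1)\cup K_{k-1}$\\
$H_2(n,p,a,k)$, $k$ odd & $K_{a-1}$ & $2K_k$\\
$H_2(n,p,a,d,k)$, $k$ odd & $R(a-1,d)$ & $2K_k$
\end{tabular}
\end{center}
Each row describes a family of graphs of equal size. As in~\cite{WHLM}, ``unique'' means unique up to the choice of a member of the family. Put
$$g(n,p,a)=e(K_{a-1}\vee T_{n-a+1,p}),\qquad g(n,p,a,d)=e(R(a-1,d)\vee T_{n-a+1,p}),$$
$$g_1(k)=(k-1)^2+\Big\lfloor\frac{k-1}2\Big\rfloor,\qquad
g_2(k)=\begin{cases}g_1(k),& k\text{ even},\\ k^2-k,& k\text{ odd}.\end{cases}$$
The graph $J$ has $g_1(k)$ edges in $H_1$ and $g_2(k)$ edges in $H_2$.

The following results on $\ex(n,T^{p+1})$ for large $n$ are the closest to ours.
\begin{itemize}
\item[(a)] Stars were treated by Erd\H{o}s, F\"uredi, Gould and Gunderson~\cite{EFGG} for $p=2$ and by Chen, Gould, Pfender and Wei~\cite{CGPW} for all $p\ge2$. Glebov~\cite{Gl} treated paths.
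\item[(b)] For $p\ge3$, Liu~\cite{Liu} handled a family of trees whose smaller color class has minimum degree at most two.
\item[(c)] Wang, Hou, Liu and Ma~\cite{WHLM} settled all trees for which this minimum degree is at least two (Theorem~\ref{main} below). Chi and Yuan~\cite{CY} settled the remaining trees for $p\ge3$.
\item[(d)] Yuan~\cite{Yuan} obtained bounds for the edge blow-up of any bipartite graph. They give the upper bound $g(n,p,a)+g_2(k)$ in Theorem~\ref{main}, which is sharp in cases (i) and (ii) but not in cases (iii) and (iv).
\end{itemize}

\begin{thm}[Wang, Hou, Liu and Ma~\cite{WHLM}]\label{main}
Let $p\ge3$, and let $T$ be a tree with color classes $A$ and $B$, where $a=|A|\le|B|$ and $k=\min_{u\in A}\deg_T(u)\ge2$. Let $A_0$ be the set of vertices of degree $k$ in $A$, and let $B_0$ be the set of vertices of $B$ with at least two neighbors in $A_0$. If $B_0\ne\emptyset$, let $b+2=\min_{y\in B_0}\deg_T(y)$. For all sufficiently large $n$ the following hold.
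\begin{itemize}
\item[(i)] If $k$ is even, then $\ex(n,T^{p+1})=g(n,p,a)+g_1(k)$, and both $H_1(n,p,a,k)$ and $H_2(n,p,a,k)$ are extremal.
\item[(ii)] If $k$ is odd and $B_0=\emptyset$, then $\ex(n,T^{p+1})=g(n,p,a)+g_2(k)$, and $H_2(n,p,a,k)$ is the unique extremal graph.
\item[(iii)] If $k$ is odd, $B_0\neq\emptyset$ and $b=0$, then $\ex(n,T^{p+1})=g(n,p,a)+g_1(k)$, and $H_1(n,p,a,k)$ is the unique extremal graph.
\item[(iv)] If $k$ is odd, $B_0\neq\emptyset$ and $b\ge1$, then
$$\ex(n,T^{p+1})=\max\{g(n,p,a)+g_1(k),\ g(n,p,a,b-1)+g_2(k)\}.$$
The extremal graphs are exactly those of $H_1(n,p,a,k)$ and $H_2(n,p,a,b-1,k)$ that attain the maximum.
\end{itemize}
\end{thm}

\noindent{\bf Remarks:}
(1) In case (iv), put $\theta=(a-1)(a-1-b)$. The first term of the maximum exceeds the second by $\lceil\theta/2\rceil-(k-1)/2$. Hence $H_1$ alone is extremal if $\theta\ge k$, both are extremal if $\theta\in\{k-2,k-1\}$, and $H_2$ alone is extremal if $\theta\le k-3$.

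(2) In~\cite{WHLM}, case (iv) is phrased in terms of $b^*=a-1-\lceil\frac{k-1}{a-1}\rceil$: it gives $H_1$ alone for $b<b^*$, both for $b=b^*$, and $H_2$ alone for $b>b^*$. Since $b\le b^*$ is equivalent to $\theta\ge k-1$, this agrees with (1) except in two situations. If $b=b^*$ and $\theta>k-1$, there is no tie, and the two formulas given there contradict each other. If $\theta=k-2$, then $b>b^*$ but there is a tie. For example, attach $k-1$ leaves to each leaf of $K_{1,4}$, so that $a=4$, $b=2$ and $\theta=3$. Then $k=3$ gives the first situation and $k=5$ gives the second. All other assertions of the original theorem are contained in Theorem~\ref{main}.

\medskip
We also need the following finite result, which we prove in Section~3. Part (1) is the theorem of Abbott, Hanson and Sauer~\cite{AHS}, and part (2) with $U=\emptyset$ is from~\cite{WHLM}. Isolated vertices are disregarded in the cases of equality.

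\begin{thm}\label{finite}
Let $k\ge2$, and let $J$ be a graph with $\Delta(J)\le k-1$ and $\nu(J)\le k-1$.
\begin{itemize}
\item[(1)] We have $e(J)\le g_2(k)$. For odd $k$, equality requires $J=2K_k$.
\item[(2)] Let $k$ be odd and $U\subseteq V(J)$. Suppose that $J$ has no two disjoint copies of $K_{1,k-1}$ with both centers outside $U$. Then $e(J)-|U|\le g_1(k)$, and equality requires $U=\emptyset$ and $J=R(2k-1,k-1)$.
\end{itemize}
\end{thm}

The proof in~\cite{WHLM} rests on two deep structure theorems of Simonovits~\cite{S74,S99} and on Liu's description of the decomposition family of $T^{p+1}$. It also uses the bounds of~\cite{AHS,CH} and exchange arguments in the Gallai--Edmonds decomposition. Our main simplification is Lemma~\ref{frame}. It uses Ramsey's theorem to find a complete $p$-partite subgraph whose transversal cliques all have the same common neighbors. The degree sum of these cliques then determines exactly how every vertex is attached to that subgraph, with no error terms to remove. Theorem~\ref{finite} and all the other estimates on degrees and matchings follow from one inequality.

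Several ingredients are borrowed. The induction on $n$ is a simple instance of the progressive induction of Simonovits~\cite{S68}, which was applied to edge blow-ups in~\cite{Yuan,CY}. The first step of Lemma~\ref{frame}, enlarging a set of common neighbors while shrinking the $p$-partite graph, belongs to the same method and appears in~\cite{CY}. Claim~\ref{local}, Lemma~\ref{trunc} and the double count in Case~1 of Section~4 are adapted from~\cite{EFGG,CGPW}; see also~\cite{Yuan,ZC}. The structural approach to Theorem~\ref{finite} goes back to~\cite{BK}. The constructions, the forest count in Lemma~\ref{lower} and the role of two disjoint stars come from~\cite{WHLM}.

Section~2 states the three classical tools, proves Lemma~\ref{frame} and checks the constructions. Theorem~\ref{finite} is proved in Section~3 and Theorem~\ref{main} in Section~4. Section~5 contains closing comments.

\section{Preliminaries}

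Fix $T$, $p$ and the other notation of Theorem~\ref{main}, and put $F=T^{p+1}$ and $f=|V(F)|$. A {\it frame of width $m$} in a graph is a sequence $(X_1,\dots,X_p)$ of disjoint $m$-sets of vertices such that all pairs from different sets are adjacent. A {\it transversal} consists of one vertex from each $X_i$, so it is a $p$-clique. A {\it subframe} is a frame $(Y_1,\dots,Y_p)$ with $Y_i\subseteq X_i$ for all $i$.

\begin{thm}[Erd\H{o}s and Stone~\cite{ES}]\label{es}
For fixed $m$ and $\varepsilon>0$, every graph of sufficiently large order $n$ with at least $(1-\frac1{p-1}+\varepsilon)\frac{n^2}2$ edges contains a frame of width $m$.
\end{thm}

\begin{thm}[Ramsey~\cite{Ra}, product form]\label{ramsey}
For every $m$ there is an $M$ such that, whenever the transversals of a frame of width $M$ are colored with $p+1$ colors, some subframe of width $m$ has all its transversals of one color.
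\end{thm}

To obtain this form, number each $X_i$ from $1$ to $M$ and view a $p$-set $j_1<\dots<j_p$ as the transversal using vertex $j_i$ of $X_i$. Then cut a homogeneous set of size $pm$ into $p$ consecutive blocks.

\begin{thm}[Tutte~\cite{Tu}, Berge~\cite{Be}]\label{tb}
Every graph $J$ has a vertex set $S$ such that the components $C_1,\dots,C_r$ of $J-S$ have odd orders $2\nu_1+1,\dots,2\nu_r+1$ and $\nu(J)=|S|+\sum_j\nu_j$.
\end{thm}

The usual formula says that $\nu(J)$ is the minimum of $|S|+\sum_C\lfloor|C|/2\rfloor$ over all $S$, where $C$ runs over the components of $J-S$. A largest minimizer leaves no even component, since a vertex of such a component could be moved to $S$.

While a copy of $F$ is being built, we call a vertex {\it fresh} if it has not yet been used. A set of $f$ vertices contains a fresh vertex until the copy is complete.

\begin{lem}\label{frame}
There is an $M$ with the following property. Every $F$-free graph containing a frame of width $M$ contains a frame of width $f$ and a set $W$, with $|W|\le a-1$, such that the set of common neighbors of each transversal is exactly $W$.
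\end{lem}

\begin{proof}
Put $m_a=f$. For $s=a-1,\dots,0$, let $m_s$ be the width that Theorem~\ref{ramsey} requires for a subframe of width $fm_{s+1}$. Put $M=m_0$. Choose the largest $s\le a$ for which there are a frame $(X_1,\dots,X_p)$ of width $m_s$ and a set $W$ of $s$ vertices adjacent to the whole frame. If $s=a$, we could place $A$ on $W$ and $B$ in $X_1$, and complete each edge of $T$ with fresh vertices of $X_2,\dots,X_p$. So $s\le a-1$.

By the maximality of $s$, every vertex $v\notin W$ has fewer than $m_{s+1}$ neighbors in some $X_i$. Fix such an $i$ and call it the {\it type} of $v$. The vertices of $X_i$ necessarily have type $i$. Give a transversal color $0$ if it has no common neighbor outside $W$, and otherwise color it with the type of one such neighbor. Take a monochromatic subframe $(Y_1,\dots,Y_p)$ of width $fm_{s+1}$. If its color is $0$, any subframe of it of width $f$ will do.

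Otherwise we may assume that its color is $p$, and we find a copy of $F$. Place $A$ in $Y_1$ and $B$ in $Y_2$, and treat the edges of $T$ one at a time. Extend the current edge to a transversal by fresh vertices, choosing the vertex $y\in Y_p$ to be adjacent to no previously used vertex of type $p$. This is possible because fewer than $f$ vertices have been used, and each one of type $p$ rules out at most $m_{s+1}$ vertices of $Y_p$, including itself. The transversal has a common neighbor $z$ of type $p$. Since $z$ is adjacent to $y$, it is fresh, and it completes the edge to a $K_{p+1}$. This produces $F$, a contradiction.
\end{proof}

Next we check the constructions.

\begin{lem}\label{lower}
The following graphs are $F$-free: $H_1(n,p,a,k)$ in all cases; $H_2(n,p,a,k)$ if $k$ is even or $B_0=\emptyset$; and $H_2(n,p,a,b-1,k)$ if $k$ is odd, $B_0\ne\emptyset$ and $b\ge1$.
\end{lem}

\begin{proof}
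Let $G$ be one of these graphs, let $W=V(K)$, and let $V_1$ be the class containing $J$. We have $\Delta(J),\nu(J)\le k-1$. A forest in $J$ has at most $2k-2$ edges, because $J$ either has $2k-1$ vertices or is disconnected with $2k$ vertices.

Suppose that $F\subseteq G$. Call $e\in E(T)$ {\it light} if $Q_e\cap W=\emptyset$. In that case $Q_e$ has at least two vertices in $V_1$, so it contains an edge $e^*$ of $J$. We choose $e^*$ to contain the end of $e$ in $A$ whenever that end lies in $V_1$. The edges $e^*$ form a forest, since every cycle of $F$ lies within one clique $Q_e$. For each $u\in A$, the edges $e^*$ with $u\in e$ form a star if $u\in V_1$ and a matching otherwise. Hence $u$ is on at most $k-1$ light edges, and so on at least one edge that is not light.

Let $A'=A\setminus W$, $B'=B\cap W$ and $t=|B'|$, and let $q$ be the number of vertices of $V(F)\setminus V(T)$ in $W$. Since $|W|=a-1$, we have $|A'|\ge t+q+1$. Apart from at most $q$ exceptions, every non-light edge at $A'$ ends in $B'$. As $|A'|>q$, it follows that $t\ge1$. The tree $T$ has at most $|A'|+t-1$ edges between $A'$ and $B'$, so the number $\ell$ of light edges satisfies
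\begin{equation}\label{light}
\ell\ \ge\ k|A'|-(|A'|+t-1)-q\ \ge\ (k-2)(t+q)+k .
\end{equation}
For $k=2$ this is impossible, since then $e(J)=1$. For $k\ge3$, the bound $\ell\le2k-2$ forces $t=1$, $q=0$ and equality throughout~\eqref{light}. Thus $B'=\{y\}$ and $A'=\{u_1,u_2\}$, where $u_1,u_2$ are neighbors of $y$ of degree $k$, each on $k-1$ light edges. In particular $y\in B_0$. The other neighbors of $y$ in $T$ lie in $W$, so $\Delta(K)\ge b$.

The cliques of the light edges at $u_1$ are disjoint from those at $u_2$. So $J$ contains two disjoint subgraphs with $k-1$ edges, each a star or a matching. Both are stars, as $\nu(J)\le k-1$. Of the three possibilities for $J$, only $2K_k$ contains $2K_{1,k-1}$. Therefore $k$ is odd, $J=2K_k$, $B_0\ne\emptyset$ and $\Delta(K)\ge b$. None of the listed graphs satisfies all of these conditions.
\end{proof}

\section{Maximal graphs with bounded degree and matching number}

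Let $J$ be a graph with $\Delta(J)\le d$, and take $S$, $C_j$ and $\nu_j$ from Theorem~\ref{tb}. For $0\le q\le d$ we have
\begin{equation}\label{basic}
\sum_{x\in V(J)}\min\{\deg_J(x),q\}\ \le\ (d+q)|S|+\sum_j(2\nu_j+1)\min\{2\nu_j,q\}.
\end{equation}
Indeed, a vertex of $S$ contributes at most $q$, a vertex $x\in C_j$ contributes at most $\min\{2\nu_j,q\}+|N_J(x)\cap S|$, and at most $d|S|$ edges leave $S$. Since $(2\nu_j+1)\min\{2\nu_j,q\}\le2\nu_jq+2\nu_j$, we get the following at once.

\begin{lem}\label{trunc}
If $\Delta(J)\le d$ and $0\le q\le d$, then
$$\sum_{x\in V(J)}\min\{\deg_J(x),q\}\le\nu(J)\max\{d+q,\,2q+2\}.$$
\end{lem}

\begin{proof}[Proof of Theorem~\ref{finite}]
Apply~\eqref{basic} with $q=d=k-1$. Call $C_j$ {\it large} if $2\nu_j\ge d$, and let $L$ be the number of large components. The $j$th summand on the right is $2d\nu_j+d$ if $C_j$ is large, and $2\nu_j(2\nu_j+1)\le2d\nu_j$ otherwise. Hence
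\begin{equation}\label{large}
2e(J)\le2d\,\nu(J)+dL\le2d^2+dL .
\end{equation}
If $L\le1$, this gives $e(J)\le g_1(k)$. If $L\ge2$, then $|S|+\sum_j\nu_j\le d$ forces $k$ to be odd, $S$ to be empty, and $J$ to consist of two components of order $k$ and isolated vertices. This proves (1), since $g_1(k)<g_2(k)=e(2K_k)$ for odd $k$.

For (2), suppose first that $L\ge2$. In one of the two components of order $k$, every vertex of degree $d$ belongs to $U$. So $2e(J)\le2kd-k+|U|$, and
$$e(J)-|U|\le kd-k/2<kd-d/2=g_1(k).$$
Now let $L\le1$. Then $e(J)-|U|\le g_1(k)$. Equality requires $U=\emptyset$, $L=1$ and equality in~\eqref{basic} and~\eqref{large}. In that event the large component $C$ is $d$-regular, so it is a component of $J$, and each vertex of $S$ has degree $d$. A vertex of $S$ and a vertex of $C$ would then be the centers of disjoint copies of $K_{1,d}$, so $S=\emptyset$. Every other $C_j$ has $2\nu_j+1<d$ because $d$ is even, so equality forces $\nu_j=0$. Finally, $\nu(J)=d$ gives $|C|=2d+1$, that is, $C=R(2k-1,k-1)$.
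\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $h(n)$ be the value asserted in Theorem~\ref{main}. Then $h(n)-g(n,p,a)$ is independent of $n$ and is at least $g_1(k)$. By Lemma~\ref{lower}, the graphs named in the theorem are $F$-free, so $\varphi(n)=\ex(n,F)-h(n)$ is a nonnegative integer for large $n$.

Let $G$ be an extremal graph of large order $n$, and consider the condition
\begin{equation}\label{deg}
\sum_{x\in Q}\deg_G(x)\ge(p-1)n+a-1\qquad\text{for every $p$-clique $Q$ of $G$.}
\end{equation}
Deleting one vertex from each class of the Tur\'an graph in $K_{a-1}\vee T_{n-a+1,p}$ shows that $h(n)-h(n-p)=(p-1)n+a-1-\binom p2$. If~\eqref{deg} fails for some $Q$, then deleting $Q$ from $G$ removes fewer edges than this, and so $\varphi(n)<\varphi(n-p)$. We shall prove the following.
\begin{itemize}
\item[$(*)$] If \eqref{deg} holds, then $e(G)=h(n)$, and for odd $k$ the graph $G$ is one of the extremal graphs named in Theorem~\ref{main}.
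\end{itemize}
This suffices. It gives $\varphi(n)\le\max\{\varphi(n-p)-1,0\}$ for all large $n$, so $\varphi$ is eventually zero. Once $\varphi(n-p)=0$, condition~\eqref{deg} cannot fail, and $(*)$ applies to every extremal graph.

Assume~\eqref{deg} from now on. Since $e(G)\ge h(n)=(1-\frac1p+o(1))\frac{n^2}2$, Theorem~\ref{es} and Lemma~\ref{frame} provide a frame $(X_1,\dots,X_p)$ of width $f$ and a set $W$ as in that lemma.

\begin{cl}\label{structure}
We have $|W|=a-1$, and $V(G)\setminus W$ has a partition $V_1,\dots,V_p$ with $X_i\subseteq V_i$ such that $N_G(x)=V(G)\setminus V_i$ for all $x\in X_i$.
\end{cl}

\begin{proof}
For every transversal $Q$,
$$\sum_{x\in Q}\deg_G(x)=\sum_{v\in V(G)}|N_G(v)\cap Q|\le(p-1)n+|W|\le(p-1)n+a-1.$$
By~\eqref{deg}, equality holds. So $|W|=a-1$, and each $v\notin W$ has exactly $p-1$ neighbors in every transversal. Changing one vertex of a transversal shows that $v$ is adjacent to all or none of each $X_i$. The second option occurs for exactly one $i$, and we put $v$ in that $V_i$.
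\end{proof}

We call $V_1,\dots,V_p$ the {\it classes}. Let $J$ be the union of the graphs $G[V_i]$, and let $\mu$ be the number of nonadjacent pairs of vertices lying in two different sets among $W,V_1,\dots,V_p$. Then
\begin{equation}\label{count}
e(G)\le e(G[W]\vee T_{n-a+1,p})+e(J)-\mu\le g(n,p,a)+e(J)-\mu .
\end{equation}
The first inequality is tight only if the classes are balanced, and the second only if $G[W]$ is complete.

Both embeddings below use the following rule.
\begin{itemize}
\item[(E)] A clique of order at most $p+1$ that contains a vertex of $W$ or an edge of $J$ can be completed to a $K_{p+1}$ with fresh frame vertices.
\end{itemize}
Indeed, such a clique has more vertices than the number of classes it meets. By Claim~\ref{structure}, we may add a fresh vertex of $X_i$ for each class $V_i$ that it misses.

\begin{cl}\label{local}
For every $x\in V_i$,
$$\deg_J(x)+\nu\big(J[N_G(x)\setminus(V_i\cup W)]\big)\le k-1.$$
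In particular, $\Delta(J)\le k-1$ and, taking $x\in X_i$, $\nu(J-V_i)\le k-1$.
\end{cl}

\begin{proof}
Otherwise there are $k$ cliques of order two or three, each containing an edge of $J$, that pairwise meet exactly in $x$. Complete them by (E). As $p\ge3$, each gains a frame vertex. Place a vertex $u\in A_0$ at $x$, and its $k$ neighbors at such frame vertices, one in each clique. Place $A\setminus\{u\}$ on $W$ and the rest of $B$ at fresh frame vertices. Every edge of $T$ not containing $u$ now joins $W$ to the frame and can be completed by (E). So $F\subseteq G$, a contradiction.
\end{proof}

\noindent{\bf Case 1:} $J$ has edges in at least two classes.

Assume that $V_1$ is one of them. Put $d=k-1$, $Y=V_2\cup\dots\cup V_p$, $s=\nu(J[V_1])$ and $t=\nu(J[Y])$. By Claim~\ref{local}, $1\le s,t\le d$. For $x\in V_1\cup Y$, let $m(x)$ be the number of non-neighbors of $x$ on the other side of the partition $(V_1,Y)$.

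If $x\in V_1$, then at least $t-m(x)$ edges of a maximum matching of $J[Y]$ lie in $N_G(x)$. So Claim~\ref{local} gives $\deg_J(x)-m(x)\le d-t$. Likewise $\deg_J(x)-m(x)\le d-s$ for $x\in Y$. Since $\sum_xm(x)\le2\mu$, we have $2(e(J)-\mu)\le\Sigma_1+\Sigma_2$, where, by Lemma~\ref{trunc},
\begin{align*}
\Sigma_1&=\sum_{x\in V_1}\min\{\deg_J(x),d-t\}\le s\max\{2d-t,\,2d-2t+2\},\\
\Sigma_2&=\sum_{x\in Y}\min\{\deg_J(x),d-s\}\le t\max\{2d-s,\,2d-2s+2\}.
\end{align*}
If $s,t\ge2$, then $\Sigma_1+\Sigma_2\le2d^2-2(d-s)(d-t)\le2d^2$. If $t=1$, then $\Sigma_1\le2ds$ and $\Sigma_2\le2d$, and moreover $\Sigma_2=0$ when $s=d$. So again $\Sigma_1+\Sigma_2\le2d^2$. The case $s=1$ is symmetric.

Thus $e(J)-\mu\le(k-1)^2\le g_1(k)$, and the last inequality is strict for $k\ge3$. By~\eqref{count}, this case can occur only for $k=2$, and then $e(G)=h(n)$.

\medskip
\noindent{\bf Case 2:} All edges of $J$ lie in one class, say $V_1$.

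By Claim~\ref{local}, $\Delta(J)\le k-1$ and $\nu(J)=\nu(J-V_2)\le k-1$, so Theorem~\ref{finite} applies. If $k$ is even or $B_0=\emptyset$, then~\eqref{count} gives $e(G)\le g(n,p,a)+g_2(k)=h(n)$. For odd $k$, equality forces $G=H_2(n,p,a,k)$.

Now let $k$ be odd and $B_0\ne\emptyset$, so that $a\ge2$ and $W\neq\emptyset$. If $\Delta(G[W])\le b-1$, then $b\ge1$, and~\eqref{count} gives
$$e(G)\le g(n,p,a,b-1)+g_2(k)\le h(n).$$
Here equality forces $G=H_2(n,p,a,b-1,k)$.

Otherwise some $w\in W$ has at least $b$ neighbors in $W$. Let $U=V_1\setminus N_G(w)$, and note that $|U|\le\mu$.

\begin{cl}\label{stars}
$J$ has no two disjoint copies of $K_{1,k-1}$ with both centers outside $U$.
\end{cl}

\begin{proof}
Suppose that $x_1,x_2$ are such centers. Choose $y\in B_0$ of degree $b+2$ and two neighbors $u_1,u_2\in A_0$ of $y$. Place $y,u_1,u_2$ at $w,x_1,x_2$, and place $B\setminus\{y\}$ in $X_2$. Place $A\setminus\{u_1,u_2\}$ on $W\setminus\{w\}$ so that the other $b$ neighbors of $y$ go to neighbors of $w$. This embeds $T$ in $G$. To each of the $k-1$ edges $u_iz$ with $z\ne y$, add its own leaf of the star at $x_i$. This gives a triangle containing an edge of $J$. Every other edge of $T$ has an end in $W$. By (E), $F\subseteq G$, a contradiction.
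\end{proof}

By Claim~\ref{stars} and Theorem~\ref{finite}(2), $e(J)-\mu\le e(J)-|U|\le g_1(k)$. So~\eqref{count} gives
$$e(G)\le g(n,p,a)+g_1(k)\le h(n).$$
Equality forces $\mu=|U|=0$ and $G=H_1(n,p,a,k)$.

Since $e(G)\ge h(n)$, equality does hold in each part of Case~2. This proves $(*)$, and with it Theorem~\ref{main}. \qed

\section{Discussions and remarks}

\noindent{\bf Remarks:}
(1) The hypothesis $p\ge3$ is used twice. In Lemma~\ref{frame} it lets us embed $T$ in two parts of the frame other than $Y_p$. In Claim~\ref{local} it ensures that a triangle gains a frame vertex when it is completed. The argument does not settle the case $p=2$ raised in~\cite{WHLM}.

(2) Claim~\ref{structure} says nothing about edges between vertices outside the frame. The terms $\mu$ and $U$ account for the possibility that omitting some edges between $W,V_1,\dots,V_p$ allows more edges inside these sets.

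(3) The use of Ramsey's theorem makes the required lower bound on $n$ very large. For stars, polynomial bounds are given in~\cite{EFGG,CGPW}.

\end{document}
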